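\documentclass[12pt]{article}
\usepackage[letterpaper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On differential equations driven by a class of fractal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pathwise It\^o calculus based on $p^{\text{th}}$ variation integrates gradient fields, but it gives no meaning to differential equations driven by several rough functions. We show that every finite family of functions of Takagi--van der Waerden or Weierstra\ss\ type has a canonical lift to a geometric rough path. The integer bases and the Lipschitz base functions are arbitrary and may differ between components, and the Hurst parameters may be arbitrarily small. The lift is the common limit of partial sums, mollifications, and linear interpolations along $c$-adic partitions for every $c$. In general, a constant drift must be subtracted, but this drift vanishes for even base functions. Thus the barrier at Hurst parameter $1/4$, known from fractional Brownian motion, is absent for this class. The proof combines a flow of gauge transformations with the $p$-adic Subspace Theorem. As an application, we obtain It\^o integrals of non-gradient fields and It\^o differential equations whose correction term is the signed $p^{\text{th}}$ variation.
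\end{abstract}

\section{Introduction}

Some observed trajectories are far more irregular than Brownian paths. For realized volatility, Gatheral et al.~\cite{GJR} report Hurst parameters of the order of $0.1$. Cont and Perkowski~\cite{CP} extended the pathwise It\^o calculus of F\"ollmer~\cite{Foellmer} to trajectories of this kind, provided that they have a $p^{\text{th}}$ variation along a sequence of partitions. Schied and Zhang~\cite{SZ} verified this property, along the $b$-adic partitions, for the functions
\begin{equation}\label{class}
t\longmapsto\sum_{m=0}^\infty\alpha^m\phi(b^mt),
\end{equation}
where $b\ge2$ is an integer, $1/b<|\alpha|<1$, and $\phi$ is periodic and Lipschitz continuous. The relevant exponent is the reciprocal of the Hurst parameter $H=-\log_b|\alpha|$. Their declared aim was a supply of non-Gaussian models of rough trajectories to which It\^o calculus can be applied.

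As soon as a model has two driving functions, $p^{\text{th}}$ variation is not enough for this purpose. It yields integrals of gradient fields, but neither an integral such as $\int e^{f^1}df^2$ nor solutions of $dy=V_1(y)\,df^1+V_2(y)\,df^2$. By the theory of Lyons~\cite{Lyons}, what is needed is a rough path lift, that is, a consistent choice of the iterated integrals up to order $\lfloor1/H\rfloor$. Lifts always exist~\cite{LV}, but there are many of them, and the solutions depend on the choice. The real question is whether the natural approximations of the path select one. For fractional Brownian motion, Coutin and Qian~\cite{CQ} showed that dyadic interpolation does so for $H>1/4$ and fails for $H\le1/4$; see also Chevyrev and Ferrucci~\cite{CF} on the locality of lifts. For functions of the form~\eqref{class}, Imkeller and Pr\"omel~\cite{IP} gave an example with $H\le1/2$ in which the L\'evy areas diverge. The closest positive result known to us is due to Cellarosi and Selk~\cite{CS}. They construct the lift for Weierstra\ss\ cosine series with $H>1/3$, where only twofold integrals occur.

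In this paper, we answer the question for the entire class~\eqref{class} and for all $H>0$. Our main result, Theorem~\ref{thm}, states that any finite family of such functions has a canonical lift. Partial sums, mollifications, and $c$-adic interpolations all converge to it after the subtraction of a drift, which is determined by the requirement that the lifted path be periodic. For even base functions, such as the tent map and the cosine, the drift is zero. In that case the solutions of the classical differential equations driven by the approximations converge without any correction, however small $H$ may be. Theorem~\ref{ito thm} then extends the calculus of~\cite{CP}, for these integrators, to non-gradient fields and to differential equations.

The difficulty lies in near-resonances between different bases. A Lipschitz function may contain all harmonics, frequencies such as $k2^m-\ell3^n$ can be very small, and each integration divides by a frequency of this kind. We must bound products of arbitrarily many small divisors while losing only one derivative in each factor. Exact resonances are removed by a continuous gauge transformation. This device is adapted from the flow equations of Wegner~\cite{Wegner} and Mielke~\cite{Mielke}, with mixed boundary conditions as in Polchinski~\cite{Polchinski}. The remaining divisors are controlled by a lattice point estimate, which we derive from the Subspace Theorem of Schmidt and Schlickewei~\cite{Schlickewei}, using slopes of filtered vector spaces as in Faltings and W\"ustholz~\cite{FW}. The renormalization of rough paths by Lie polynomials is described in general in~\cite{BCFP}, and our drift is analogous to the ``correction'' of \'Ecalle and Vallet~\cite{EV}.

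Section~\ref{results section} contains the main theorem and its proof. In Section~\ref{example section}, we show by examples that the drift and the hypotheses are needed, and we then turn to It\^o calculus.

\section{General results}\label{results section}

For $i=1,\dots,d$, let $b_i\in\{2,3,\dots\}$ and $0<|\alpha_i|<1$, and let $\phi_i:\R\to\R$ be Lipschitz continuous with period 1 and $\phi_i(0)=0$. We study $f=(f^1,\dots,f^d)$, where
\begin{equation}\label{f}
f^i(t):=\sum_{m=0}^\infty\alpha_i^m\phi_i(b_i^mt).
\end{equation}
Put $H_i:=-\log_{b_i}|\alpha_i|$ and $H:=\min_iH_i$. We assume $H<1$, so that $f$ is H\"older continuous with exponent $H$, and we let $r:=\lfloor1/H\rfloor$. By $(f_n)$ we denote any one of the following sequences of 1-periodic Lipschitz functions.
\begin{enumerate}[({A}1)]
\item The partial sums over $m<n$ in~\eqref{f}.
\item The convolutions of $f$ with $n\rho(n\,\cdot)$, where $\rho$ is a smooth probability density with compact support.
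\item The linear interpolations of $f$ at the points of $c^{-n}\Z$, where $c\in\{2,3,\dots\}$ is arbitrary.
\end{enumerate}

We recall what we need about rough paths. Let $T:=\bigoplus_{k=0}^r(\R^d)^{\otimes k}$ be the truncated tensor algebra, with the Euclidean norm on each level, and write $a_k$ for level $k$ of $a\in T$. Let $\mathfrak g\subset T$ be the Lie algebra generated by the standard basis $e_1,\dots,e_d$. For $\frac1{r+1}<\beta\le\frac1r$, a (weakly geometric) \emph{$\beta$-H\"older rough path} is a map $\mathbf x:[0,1]\to\exp\mathfrak g$ with $\mathbf x(0)=1$ whose increments $\mathbf x_{s,t}:=\mathbf x(s)^{-1}\mathbf x(t)$ satisfy $|(\mathbf x_{s,t})_k|\le C|t-s|^{\beta k}$. The distance between two of them is
$$d_\beta(\mathbf x,\mathbf z):=\max_{1\le k\le r}\,\sup_{s<t}\frac{|(\mathbf x_{s,t}-\mathbf z_{s,t})_k|}{|t-s|^{\beta k}}.$$
All vector fields will be smooth and bounded with bounded derivatives, and we identify them with first-order differential operators. Given vector fields $V_1,\dots,V_d$ on a Euclidean space, let $a\mapsto V_a$ be the linear map that sends $e_{i_1}\otimes\cdots\otimes e_{i_k}$ to $V_{i_1}\cdots V_{i_k}$. For $a\in\mathfrak g$, the operator $V_a$ is again a vector field. Let $W$ be a further finite family of vector fields and $h$ a Lipschitz path with one component for each of them. Then, for every initial value, there is exactly one path $y$ such that, for some $\theta>1$,
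\begin{equation}\label{RDE}
y(t)-y(s)=\sum_{k=1}^rV_{(\mathbf x_{s,t})_k}\id(y(s))+W(y(s))\big(h(t)-h(s)\big)+O(|t-s|^\theta).
\end{equation}
It is called the solution of $dy=V(y)\,d\mathbf x+W(y)\,dh$. Solutions converge uniformly if $\mathbf x$ converges in $d_\beta$ and $h$ converges uniformly with bounded Lipschitz constants. This is Lyons' universal limit theorem; see~\cite{Lyons} and~\cite[Chapters 10 and 12]{FV}.

The iterated integrals of a Lipschitz path $x$ form its \emph{signature} $S(x)$, the $T$-valued solution of $S'=Sx'$ with $S(0)=1$. If $x$ has period 1, we will see in Lemma~\ref{basic lemma} that there is a unique constant $\Lambda(x)\in\mathfrak g$ for which the solution $G(x)$ of
\begin{equation}\label{G}
G'=G\big(x'-\Lambda(x)\big),\qquad G(0)=1,
\end{equation}
also has period 1.

\begin{theorem}\label{thm}
There is a path $\mathbf f:[0,1]\to\exp\mathfrak g$ with first level $f$ such that the following assertions hold for each of the approximations {\rm(A1)--(A3)} and each $\beta\in(\frac1{r+1},H)$.
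\begin{enumerate}[{\rm(a)}]
\item $\mathbf f$ is a $\beta$-H\"older rough path, and $d_\beta(G(f_n),\mathbf f)\to0$.
\item If $\phi_1,\dots,\phi_d$ are even, and so is $\rho$ in case {\rm(A2)}, then $\Lambda(f_n)=0$ for all $n$, and hence $d_\beta(S(f_n),\mathbf f)\to0$. In general, $S(f_n)$ converges in $d_\beta$ if and only if $\Lambda(f_n)$ converges.
\item For a fixed initial value, the solutions of the ordinary differential equations
\begin{equation}\label{ODE}
y_n'=\sum_{i=1}^dV_i(y_n)\,(f_n^i)'-V_{\Lambda(f_n)}(y_n)
\end{equation}
converge uniformly on $[0,1]$ to the solution of $dy=V(y)\,d\mathbf f$.
\end{enumerate}
\end{theorem}

\begin{remark}We add a few comments on this result.
\begin{enumerate}[{\rm(i)}]
\item By (A2), the lift depends only on the function $f$ and not on its representation~\eqref{f}. By (A3), it is the same along the $c$-adic partitions for every $c$. In contrast, $p^{\text{th}}$ variation is in general sensitive to the partitions; see~\cite{Cont,DS} for recent results.
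\item The proof uses only the periods and the Lipschitz constants of the summands in~\eqref{f}. So the theorem remains true if $\alpha_i^m\phi_i$ is replaced by $b_i^{-Hm}\phi_{i,m}$, where the $\phi_{i,m}$ are base functions with a common Lipschitz constant. In particular, they may be drawn at random.
\item Because the Subspace Theorem is ineffective, so are our constants. We make no claim about non-integer bases.
\end{enumerate}
\end{remark}

The proof of Theorem~\ref{thm} rests on a multilinear estimate, Proposition~\ref{multi prop}, for which we need four lemmas. Throughout, $C$ denotes constants that may change from line to line. For real-valued Lipschitz functions $x_1,\dots,x_k$ with period 1, we define recursively, starting from $G[\,]:=1$,
\begin{equation}\label{recursion}
\begin{split}
&F:=G[x_1,\dots,x_{k-1}]\,x_k'-\sum_{j=1}^{k-1}G[x_1,\dots,x_j]\,\Lambda[x_{j+1},\dots,x_k],\\
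&\Lambda[x_1,\dots,x_k]:=\int_0^1F(u)\,du,\qquad G[x_1,\dots,x_k](t):=\int_0^tF(u)\,du-t\,\Lambda[x_1,\dots,x_k].
\end{split}
\end{equation}
These expressions are multilinear in $x_1,\dots,x_k$.

\begin{lemma}\label{basic lemma}
For a Lipschitz function $x:\R\to\R^d$ with period 1, there is a unique $\Lambda(x)\in T$ with vanishing level zero for which the solution of~\eqref{G} has period 1. It belongs to $\mathfrak g$, and it is zero if $x$ is even. The coefficient of $e_{i_1}\otimes\cdots\otimes e_{i_k}$ in $G(x)$ is $G[x^{i_1},\dots,x^{i_k}]$. Moreover, for $1\le i\le k$,
\begin{equation}\label{crude}
\big\|G[x_1,\dots,x_k]\big\|_\infty+\big|\Lambda[x_1,\dots,x_k]\big|\le C_k\|x_i\|_\infty\prod_{j\ne i}\Lip(x_j).
\end{equation}
\end{lemma}

\begin{proof}
Written out level by level, \eqref{G} and the condition $G(1)=1$ are exactly the recursion~\eqref{recursion}. This gives existence, uniqueness, and the formula for the coefficients. Suppose that $\Lambda_1,\dots,\Lambda_{k-1}$ belong to $\mathfrak g$, and solve~\eqref{G} with their sum in place of $\Lambda(x)$. The value of this solution at $t=1$ lies in $\exp\mathfrak g$, its levels $1,\dots,k-1$ vanish, and its level $k$ equals $\Lambda_k$. Taking the logarithm shows that $\Lambda_k\in\mathfrak g$. If $x$ is even, then $x(1-t)=x(t)$. So $S(x)(1-t)$ and $S(x)(t)$ solve the same equation and agree at $t=1/2$. Hence $S(x)(1)=1$, and $\Lambda(x)=0$.

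Induction on $k$ shows that the left-hand side of~\eqref{crude} and the Lipschitz constant of $G[x_1,\dots,x_k]$ are at most $C_k\prod_j\Lip(x_j)$. A second induction gives~\eqref{crude}, where for $i=k$ the first term of $F$ is integrated by parts.
\end{proof}

Next, for finitely supported functions $\mu,\nu:\Z\setminus\{0\}\to[0,\infty)$, we define
$$(\mu\star\nu)(\xi):=\sum_{\substack{\xi_1+\xi_2=\xi\\\xi_1,\xi_2\ne0}}\frac{\mu(\xi_1)\nu(\xi_2)}{|\xi_1|+|\xi_2|}\quad\text{for $\xi\ne0$},\qquad\qquad\|\mu\|_\star:=\sum_{\xi\ne0}\frac{\mu(\xi)}{|\xi|}.$$
The operation $\star$ is bilinear but not associative. We write $\widehat x(\xi):=\int_0^1x(t)e^{-2\pi i\xi t}\,dt$. In the following lemma, $d$ and the truncation level $r$ are arbitrary.

\begin{lemma}\label{flow lemma}
Let $x$ be an $\R^d$-valued trigonometric polynomial with $|\widehat{x'}(\xi)|\le\sigma_1(\xi)$ for $\xi\ne0$. Put $\sigma_{n+1}:=\sigma_n+\sigma_n\star\sigma_n$ and $K:=1+\|\sigma_r\|_\star$. Then $\|G(x)\|_\infty\le CK^C$, where $C$ depends only on $r$.
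\end{lemma}

\begin{proof}
We construct trigonometric polynomials $Y(s,t)=\sum_\xi y(s,\xi)e^{2\pi i\xi t}$, indexed by $s\ge0$, with coefficients in the complexification of $T$ and vanishing level zero, such that
\begin{equation}\label{flow}
\partial_sY=-\partial_t\eta+\eta Y-Y\eta,\qquad\text{where}\quad\eta(s,t):=\sum_{\xi\ne0}\frac{\sgn\xi}{2\pi i}\,y(s,\xi)e^{2\pi i\xi t}.
\end{equation}
On level $n$, this equation reads $\partial_sy_n(s,\xi)=-|\xi|y_n(s,\xi)+Q_n(s,\xi)$, with
$$Q_n(s,\xi):=\sum_{\ell=1}^{n-1}\ \sum_{\xi_1+\xi_2=\xi}\frac{\sgn\xi_1-\sgn\xi_2}{2\pi i}\;y_\ell(s,\xi_1)\otimes y_{n-\ell}(s,\xi_2).$$
Only lower levels occur in $Q_n$. We solve forward in $s$ for $\xi\neq0$ and backward for $\xi=0$. That is, we put $y_1(s,\xi):=e^{-s|\xi|}\widehat{x'}(\xi)$ and, for $n\ge2$,
$$y_n(s,\xi):=\int_0^se^{-(s-u)|\xi|}Q_n(u,\xi)\,du\quad(\xi\ne0),\qquad y_n(s,0):=-\int_s^\infty Q_n(u,0)\,du.$$
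Let $c_n:=2^{1-n}$, $K_1:=1$, and $K_n:=CK^2K_{n-1}^2$ with a sufficiently large $C$. We claim that, for $n\le r$, these integrals exist and
\begin{equation}\label{flow bounds}
|y_n(s,\xi)|\le K_n\sigma_n(\xi)e^{-c_ns|\xi|}\quad(\xi\ne0),\qquad\int_0^\infty|y_n(s,0)|\,ds\le K_n.
\end{equation}
This is clear for $n=1$. Assume it for all levels below $n$, and let $\xi\ne0$. If $\xi=\xi_1+\xi_2$, then
$$\int_0^se^{-(s-u)|\xi|}e^{-c_{n-1}u(|\xi_1|+|\xi_2|)}\,du\le\frac{e^{-c_ns|\xi|}}{c_n(|\xi_1|+|\xi_2|)},$$
because $|\xi|\le|\xi_1|+|\xi_2|$. So the terms of $Q_n$ with $\xi_1\xi_2\ne0$ contribute at most $CK_{n-1}^2(\sigma_{n-1}\star\sigma_{n-1})(\xi)e^{-c_ns|\xi|}$ to $|y_n(s,\xi)|$. By the two bounds in~\eqref{flow bounds}, the terms with $\xi_1\xi_2=0$ contribute at most $CK_{n-1}^2\sigma_{n-1}(\xi)e^{-c_{n-1}s|\xi|}$. In $Q_n(u,0)$, the term $\xi_1=\xi_2=0$ vanishes, and so
$$\int_0^\infty|y_n(s,0)|\,ds\le\int_0^\infty u\,|Q_n(u,0)|\,du\le CK_{n-1}^2\sum_{\xi\ne0}\frac{\sigma_{n-1}(\xi)\sigma_{n-1}(-\xi)}{\xi^2}\le CK_{n-1}^2K^2.$$
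This proves~\eqref{flow bounds}. It follows that $Y(s,\cdot)\to0$ as $s\uparrow\infty$ and that $\int_0^\infty\|\eta(s,\cdot)\|_\infty\,ds\le CK_rK$. Note also that $Y(0,t)=x'(t)+y(0,0)$.

Now let $U$ solve $\partial_sU=\eta U$ with $U(0,t)=1$. By~\eqref{flow}, the function $R:=U\,Y(0,\cdot)-\partial_tU-YU$ satisfies $\partial_sR=\eta R$. It vanishes at $s=0$, and hence everywhere. Since $\eta$ has no level zero, $U$ is a finite sum of iterated integrals of $\eta$ in the variable $s$. Thus $U(s,\cdot)$ is a trigonometric polynomial of bounded degree, and as $s\uparrow\infty$ it converges to some $U_\infty$ with $\|U_\infty\|_\infty+\|U_\infty^{-1}\|_\infty\le CK^C$. Letting $s\uparrow\infty$ in $R=0$ gives $U_\infty'=U_\infty(x'+y(0,0))$. As $U_\infty$ has period 1, the uniqueness in Lemma~\ref{basic lemma}, which holds equally for complex coefficients, yields $G(x)=U_\infty(0)^{-1}U_\infty$.
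\end{proof}

We now come to the arithmetic. Fix a finite set $\mathscr S$ of primes that contains the prime factors of $b_1,\dots,b_d$ and, in case (A3), those of $c$. Let $\mathscr N$ be the set of positive integers all of whose prime factors are in $\mathscr S$. The letter $v$ will range over $\mathscr S\cup\{\infty\}$, and $|\cdot|_v$ is the usual $p$-adic or real absolute value. Thus $\prod_v|N|_v=1$ for $N\in\mathscr N$. We use the following result of Schlickewei~\cite{Schlickewei}; see also~\cite[Chapter 7]{BG}.

\medskip
\noindent{\bf Subspace Theorem.} {\it Let $m\ge2$ and $\delta>0$. For each $v$, let $L_{v,1},\dots,L_{v,m}$ be linearly independent linear forms on $\Q^m$. Then the nonzero $z\in\Z^m$ with $\prod_v\prod_\ell|L_{v,\ell}(z)|_v\le|z|^{-\delta}$ lie in finitely many proper subspaces of $\Q^m$.}
\medskip

For $\xi\in\R^k$ and $A\subset\{1,\dots,k\}$, we write $\xi_A:=\sum_{j\in A}\xi_j$. A \emph{chain} is a sequence $\mathscr P_1,\dots,\mathscr P_J$ with the following properties. Each $\mathscr P_i$ is a family of disjoint nonempty subsets of $\{1,\dots,k\}$, called \emph{blocks}; each block of $\mathscr P_{i-1}$ is a union of blocks of $\mathscr P_i$; and $\mathscr P_J$ consists of all singletons. We put $n_i:=\#\mathscr P_i$ and $n_0:=0$.

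\begin{lemma}\label{lattice lemma}
For every chain and every $\eps>0$ there is a constant $C$ with the following property. Let $X\ge2$, let $N_1,\dots,N_k\in\mathscr N\cap[1,X]$ and $1\le D_1\le\dots\le D_J\le X$, and put
$$\Gamma:=N_1\Z\times\dots\times N_k\Z,\qquad B:=\big\{\xi\in\R^k:|\xi_A|\le D_i\text{ for all $i$ and all $A\in\mathscr P_i$}\big\}.$$
If $B\cap\Gamma$ contains a point $\xi^*$ with $\xi^*_A\ne0$ for all blocks $A$, then
$$\#(B\cap\Gamma)\le\frac{CX^\eps}{N_1\cdots N_k}\prod_{i=1}^JD_i^{\,n_i-n_{i-1}}.$$
\end{lemma}

\begin{proof}
{\bf Step 1: Passing to the dual lattice.} Let $E_i\subset\Q^k$ be the span of the indicator vectors $1_A$, $A\in\mathscr P_i$, and let $E_0:=\{0\}$. These spaces increase with $i$. Choose a basis $g_1,\dots,g_k$ of $\Q^k$ whose first $n_i$ elements span $E_i$ for each $i$, and let $i(\ell)$ be the least $i$ with $\ell\le n_i$. Since the $D_i$ increase, $B$ lies between two constant multiples of the parallelepiped $\{\xi:|\langle g_\ell,\xi\rangle|\le D_{i(\ell)}\text{ for all }\ell\}$. Hence $\operatorname{vol}B\le C\prod_iD_i^{n_i-n_{i-1}}$, and the norm $\|z\|_{(\infty)}:=\max_{\xi\in B}\langle z,\xi\rangle$ of $z=\sum_\ell a_\ell g_\ell$ is comparable to $\max_\ell|a_\ell|D_{i(\ell)}$.

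Let $\Gamma^*:=\prod_jN_j^{-1}\Z$, and let $\lambda^*$ be the least norm of a nonzero vector of $\Gamma^*$. It suffices to show that $\lambda^*\ge X^{-\eps}/C$. Indeed, by Mahler's transference theorem~\cite[Chapter VIII]{Cassels}, the body $(k!/\lambda^*)B$ contains $k$ linearly independent vectors of $\Gamma$. So $CX^\eps B$ contains a fundamental domain of $\Gamma$, and comparing volumes gives $\#(B\cap\Gamma)\,N_1\cdots N_k\le CX^{k\eps}\operatorname{vol}B$. As $\eps$ is arbitrary, this is the assertion.

Since $B\supset[-1/k,1/k]^k$, we have $\|z\|_{(\infty)}\ge|z|/k$ and thus $\lambda^*\ge1/(kX)$. If our claim fails, there is therefore a sequence of data, each satisfying the hypothesis, along which $X\to\infty$ and $\lambda^*\le X^{-\eps}$. All asymptotic notation below refers to this sequence, which we will thin out twice.

{\bf Step 2: Degrees of subspaces.} For $p\in\mathscr S$, put $\|z\|_{(p)}:=\max_j|N_jz_j|_p$. This norm is at most 1 on $\Gamma^*$. We may assume that all the ratios $\log D_i/\log X$ and $\log|N_j|_p/\log X$ converge. For each $v$ we then have a fixed basis $(g_{v,\ell})$ of $\Q^k$, namely $(g_\ell)$ for $v=\infty$ and the standard basis otherwise, and weights $w_{v,\ell}\in[-1,1]$ such that
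\begin{equation}\label{norms}
\Big\|\sum_\ell a_\ell g_{v,\ell}\Big\|_{(v)}=X^{o(1)}\max_\ell|a_\ell|_vX^{w_{v,\ell}},\qquad\text{uniformly in $a_\ell\in\Q_v$.}
\end{equation}
Let $F_v(w)$ be the span of those $g_{v,\ell}$ whose weight is at most $w$. Then $F_\infty(w)$ is one of the spaces $E_i$, and $F_p(w)$ is a coordinate subspace.

Fix a subspace $E\subset\Q^k$. For each $v$, it has a basis with weights such that, for every $w$, the elements of weight at most $w$ span $E\cap F_v(w)$. We call such a basis \emph{$v$-adapted}. It extends to a $v$-adapted basis of $\Q^k$. Each vector of one adapted basis of $\Q^k$ is a fixed linear combination of those vectors of another one that have no larger weight. Hence~\eqref{norms} also holds for the $v$-adapted basis of $E$. The sum of its weights is
$$\deg_vE:=\dim E-\int_{-1}^1\dim\big(E\cap F_v(w)\big)\,dw.$$
The function $\deg E:=\sum_v\deg_vE$ takes finitely many values, and the preceding formula shows that
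$$\deg(E+E')+\deg(E\cap E')\le\deg E+\deg E'.$$
Let $\gamma$ be the minimum of $\deg E/\dim E$ over all $E\ne\{0\}$. By the last inequality, the subspaces with $\deg E=\gamma\dim E$ are closed under sums. So one of them, $E^\circ\neq\{0\}$, contains all the others.

{\bf Step 3: $E^\circ$ contains the indicator of a block.} Let $i$ be the least index for which $E^\circ\cap E_i$ contains some $z\ne0$, and let $A\in\mathscr P_i$ be a block on which the constant value of $z$ is not zero. Let $\Phi$ be the linear map that doubles the coordinates in $A$ and fixes the others. It preserves all coordinate subspaces and all $E_j$ with $j\ge i$. For $j<i$, we trivially have $\dim(\Phi E^\circ\cap E_j)\ge0=\dim(E^\circ\cap E_j)$. Therefore $\deg\Phi E^\circ\le\deg E^\circ$, which forces $\Phi E^\circ\subset E^\circ$. Since $\Phi z-z$ is a nonzero multiple of $1_A$, we get $1_A\in E^\circ$.

{\bf Step 4: A lower bound for $\lambda^*$.} For each member of our sequence, choose $z\in\Gamma^*$ with $\|z\|_{(\infty)}=\lambda^*$. Let $E\subset\Q^k$ be a subspace of least dimension $m$ that contains $z$ infinitely often, and keep only these members. Then each proper subspace of $E$ contains $z$ only finitely often. Let $L_{v,1},\dots,L_{v,m}$ be the coordinate forms of a $v$-adapted basis of $E$. By~\eqref{norms},
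$$\Pi(z):=\prod_v\prod_{\ell=1}^m|L_{v,\ell}(z)|_v\le(\lambda^*)^mX^{-\deg E+o(1)}.$$
We identify $E$ with $\Q^m$ by means of $m$ of the standard coordinates. The vector $\widetilde z:=N_1\cdots N_kz$ is integral and satisfies $|\widetilde z|\le kX^k$ and $\Pi(\widetilde z)=\Pi(z)$. For $m\ge2$, the Subspace Theorem thus gives $\Pi(z)\ge X^{-o(1)}$. For $m=1$, the same bound holds because $\prod_v|a|_v\ge1$ for every nonzero integer $a$. Hence $\lambda^*\ge X^{\gamma-o(1)}$. In particular, $\gamma\le-\eps$.

{\bf Step 5: Conclusion.} By~\eqref{norms}, the unit ball of $\|\cdot\|_{(v)}$ in $E^\circ\otimes\Q_v$ has measure $X^{-\deg_vE^\circ+o(1)}$ for any fixed Haar measure. Up to a fixed factor, the index of $E^\circ\cap\Z^k$ in $E^\circ\cap\Gamma^*$ is the product of these measures over $v\in\mathscr S$. By Minkowski's second theorem~\cite[Chapter VIII]{Cassels}, the successive minima of the lattice $E^\circ\cap\Gamma^*$ for the norm $\|\cdot\|_{(\infty)}$ therefore have product $X^{\deg E^\circ+o(1)}=X^{\gamma\dim E^\circ+o(1)}$. By Step 4, each of them is at least $X^{\gamma-o(1)}$. So each of them equals $X^{\gamma+o(1)}$ and is eventually less than 1.

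Thus $E^\circ$ is eventually spanned by vectors $z\in\Gamma^*$ with $\|z\|_{(\infty)}<1$. For such $z$, the number $\langle z,\xi^*\rangle$ is an integer of modulus less than 1, and so it is zero. Step 3 now gives $\xi^*_A=0$ for some block $A$, a contradiction.
\end{proof}

Given $X\ge2$, let $\mu_N(\xi):=N$ if $\xi\in N\Z$ and $0<|\xi|\le X$, and let $\mu_N(\xi):=0$ otherwise.

\begin{lemma}\label{tree lemma}
Let $N_1,\dots,N_k\in\mathscr N\cap[1,X]$, and let $\mu$ be the $\star$-product of $\mu_{N_1},\dots,\mu_{N_k}$ with any placement of brackets. Then $\|\mu\|_\star\le CX^\eps$ for each $\eps>0$, where $C$ depends only on $k$, $\eps$, and $\mathscr S$.
\end{lemma}

\begin{proof}
The brackets define a binary tree with leaves $1,\dots,k$. We identify each of its $J:=2k-1$ nodes with the set of leaves below it. We write $o$ for the root and $A',A''$ for the children of an inner node $A$. Then
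$$\|\mu\|_\star=N_1\cdots N_k\sum_\xi\frac1{\Omega(\xi)},\qquad\Omega(\xi):=|\xi_o|\prod_{A\text{ inner}}\big(|\xi_{A'}|+|\xi_{A''}|\big),$$
where the sum runs over all $\xi\in\Gamma\cap[-X,X]^k$ with $\xi_A\ne0$ for every node $A$. To each such $\xi$ we attach a chain.

List the nodes as $A_1,\dots,A_J$ so that $|\xi_{A_i}|$ is nondecreasing. The \emph{atoms of stage $i$} are the nonempty sets obtained by removing from one of $A_1,\dots,A_i$ all its proper subsets among $A_1,\dots,A_i$. Any two nodes are nested or disjoint. So the atoms of stage $i$ are disjoint, each atom of stage $i-1$ is a union of them, and every union $A$ of them satisfies $|\xi_A|\le2k^2|\xi_{A_i}|$. Call an atom $A$ \emph{charged} if $\xi_A\ne0$.

We construct $\mathscr P_i$ so that each block is a union of atoms of stage $i$, exactly one of which is charged, and so that each charged atom lies in a block. Start with $\mathscr P_0=\emptyset$. A block of $\mathscr P_{i-1}$ has a nonzero sum and hence contains a charged atom of stage $i$. We split this block by assigning each of its uncharged atoms to one of its charged atoms. The charged atoms outside the blocks of $\mathscr P_{i-1}$ are added as new blocks. The result is a chain, because the atoms of stage $J$ are the singletons and all of these are charged. Let $D_i$ be the least power of 2 with $D_i\ge2k^2|\xi_{A_i}|$. Then $\xi$ lies in the corresponding body $B$, and all its block sums are nonzero. We claim that
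\begin{equation}\label{volume}
\prod_{i=1}^JD_i^{\,n_i-n_{i-1}}\le C\,\Omega(\xi).
\end{equation}

Each side is a product of $k$ factors. Give a factor $D_i$ on the left the label $i$. On the right, give $|\xi_o|$ the position of $o$ in our list, and give $|\xi_{A'}|+|\xi_{A''}|$ the larger of the positions of $A'$ and $A''$. On both sides, a factor with label $i$ is comparable to $|\xi_{A_i}|$. On the left, exactly $n_i$ factors have a label at most $i$. So it suffices to show that on the right there are no more than $n_i$ such factors.

Let $m_i$ be the number of sets among $A_1,\dots,A_i$ that are minimal for inclusion. These sets are charged atoms, whence $m_i\le n_i$. The paths joining them to the root form a subtree with $m_i$ leaves and thus with $m_i-1$ branching nodes. Every inner node with both children among $A_1,\dots,A_i$ is one of these branching nodes. Allowing for the factor $|\xi_o|$, at most $m_i$ factors on the right have a label at most $i$. This proves~\eqref{volume}.

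The number of possible chains is bounded, and there are at most $C(\log X)^J$ possibilities for $(D_i)$. For each choice that occurs, we apply Lemma~\ref{lattice lemma} with $4k^3X$ in place of $X$. By~\eqref{volume}, the corresponding points $\xi$ contribute at most $CX^\eps$ to $\|\mu\|_\star$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

Let $I_M$ denote linear interpolation at the points of $M^{-1}\Z$. This operator increases neither supremum norms nor Lipschitz constants.

\begin{proposition}\label{multi prop}
Let $N_1,\dots,N_k,M\in\mathscr N$, and let $x_j:\R\to\R$ have period $1/N_j$ and satisfy $\Lip(x_j)\le N_j$. Let $P$ be either the identity or $I_M$. Then, for every $\eps>0$,
$$\big\|G[Px_1,\dots,Px_k]\big\|_\infty\le C\,(N_1\cdots N_k)^\eps,$$
where $C$ depends only on $k$, $\eps$, and $\mathscr S$.
\end{proposition}

\begin{proof}
Put $N:=\max\{2,N_1,\dots,N_k\}$. We have $\|I_Mx_j-x_j\|_\infty\le N/M$. If $M\ge N^k$, multilinearity and~\eqref{crude} therefore show that replacing $I_M$ by the identity causes a bounded error. So we may assume $M<N^k$.

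Let $\mathcal F$ be the Fej\'er operator of order $N^{2k}$. It increases neither Lipschitz constants nor the moduli of Fourier coefficients, and $\|\mathcal Fx-x\|_\infty\le CN^{-k}\Lip(x)$. Again by~\eqref{crude}, replacing each $Px_j$ by $\widetilde x_j:=\mathcal FP\mathcal Fx_j$ causes a bounded error. With $X:=2N^{2k}$, we claim that
\begin{equation}\label{letter}
\big|\widehat{\widetilde x_j'}(\xi)\big|\le\mu_{N_j}(\xi)+(\mu_{N_j}\star\mu_M)(\xi),\qquad\xi\ne0.
\end{equation}
The Fourier coefficients of $(\mathcal Fx_j)'$ are bounded by $\mu_{N_j}$, which settles the case in which $P$ is the identity. For $P=I_M$, we may assume $|\xi|\le X/2$. For a trigonometric polynomial $x$, we have
$$\widehat{I_Mx}(\xi)=\Big(\frac{\sin(\pi\xi/M)}{\pi\xi/M}\Big)^2\sum_{\substack{\xi_1+\xi_2=\xi\\\xi_2\in M\Z}}\widehat x(\xi_1).$$
A term with $\xi_1=0$ does not contribute, since the sine then vanishes. So the left-hand side of~\eqref{letter} is at most the sum, over $\xi_1+\xi_2=\xi$ with $0<|\xi_1|\le X/2$ and $\xi_2\in M\Z$, of
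$$\mu_{N_j}(\xi_1)\,\frac{M^2\sin^2(\pi\xi/M)}{\pi^2|\xi||\xi_1|}.$$
For $\xi_2=0$, the fraction is at most 1. Otherwise, $0<|\xi_2|\le X$, and we use that $\sin^2(\pi\xi/M)=\sin^2(\pi\xi_1/M)\le\pi\min\{|\xi|,|\xi_1|\}/M$. The fraction is then at most $M/(\pi\max\{|\xi|,|\xi_1|\})\le M/(|\xi_1|+|\xi_2|)$. This proves~\eqref{letter}.

Now we apply Lemma~\ref{flow lemma}, with $d=r=k$, to $(\widetilde x_1,\dots,\widetilde x_k)$ and $\sigma_1:=\sum_j(\mu_{N_j}+\mu_{N_j}\star\mu_M)$. The function $\sigma_k$ is a sum of boundedly many $\star$-products of boundedly many factors $\mu_{N_j}$ and $\mu_M$. Hence Lemma~\ref{tree lemma} gives $K\le C_\delta X^\delta$ for every $\delta>0$. Taking $\delta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
For $j=(i,m)$, let $N_j:=b_i^m$ and $x_j(t):=\alpha_i^m\phi_i(b_i^mt)e_i$. Then $f=\sum_jx_j$, the function $x_j$ has period $1/N_j$, and
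$$\Lip(x_j)\le CN_j^{1-H},\qquad\sum_jN_j^{-\delta}<\infty\quad\text{for all $\delta>0$}.$$
Likewise $f_n=\sum_jx_{n,j}$. Here $x_{n,j}$ equals $x_j$ or $0$ in case (A1), is a mollification of $x_j$ in case (A2), and equals $I_{c^n}x_j$ in case (A3). For fixed $n$, this series converges absolutely in the Lipschitz norm. For fixed $j$, we have $x_{n,j}\to x_j$ uniformly and $\Lip(x_{n,j})\le\Lip(x_j)$. In the first two cases, $x_{n,j}$ again has period $1/N_j$. We extend $G[\,\cdots]$ componentwise to vector-valued arguments. Proposition~\ref{multi prop} then yields, uniformly in $n$,
\begin{equation}\label{terms}
\big\|G[x_{n,j_1},\dots,x_{n,j_k}]\big\|_\infty\le C\,(N_{j_1}\cdots N_{j_k})^{\eps-H}.
\end{equation}

{\bf (a)} By Lemma~\ref{basic lemma}, level $k$ of $G(f_n)$ is the sum of the terms in~\eqref{terms} over all $j_1,\dots,j_k$. By~\eqref{crude}, each term converges uniformly to $G[x_{j_1},\dots,x_{j_k}]$. So dominated convergence shows that $G(f_n)$ converges uniformly to the path $\mathbf f$ with levels
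$$\mathbf f_k:=\sum_{j_1,\dots,j_k}G[x_{j_1},\dots,x_{j_k}],\qquad k=1,\dots,r.$$
This path does not depend on the approximation, it takes values in the closed set $\exp\mathfrak g$, and $\mathbf f_1=f$. It remains to prove that, for every $\beta\in(0,H)$ and uniformly in $n$,
\begin{equation}\label{Holder}
\big|(G(f_n)_{s,t})_k\big|\le C|t-s|^{\beta k},\qquad1\le k\le r.
\end{equation}
Indeed, interpolating between uniform convergence and~\eqref{Holder} for some $\beta'\in(\beta,H)$ then gives convergence in $d_\beta$.

We say that an element $a$ of $T$, or a $T$-valued function, has \emph{size $h$} if $|a_k|\le Ch^{\beta k}$ for all $k$, with $C$ independent of $n$ and $h$. This property is preserved by products, and by inverses of elements with $a_0=1$. We will also use that, if $G'=Ga$ and $\widetilde G'=\widetilde G\widetilde a$, then
\begin{equation}\label{gauge}
\big(G\widetilde G^{-1}\big)'=G(a-\widetilde a)\widetilde G^{-1}.
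\end{equation}
Let $u_\ell$ be the sum of all $x_{n,j}$ with $N_j\ge2^\ell$, so that $u_0=f_n$, and put $h:=2^{-\ell}$. Taking $\eps=(H-\beta)/2$ in~\eqref{terms} shows that $G(u_\ell)$ has size $h$. Moreover, $\sum_{N_j<2^{\ell+1}}N_j^{1-H}\le Ch^{\beta-1}$, and so $h(u_0-u_\ell)'$ and $h(u_\ell-u_{\ell+1})'$ have size $h$.

Next we estimate $\delta:=\Lambda(u_\ell)-\Lambda(u_{\ell+1})$. Since $G(u_\ell)G(u_{\ell+1})^{-1}$ has period 1, integrating~\eqref{gauge} gives
$$\int_0^1G(u_\ell)\,h\delta\,G(u_{\ell+1})^{-1}\,dt=\int_0^1G(u_\ell)\,h(u_\ell-u_{\ell+1})'\,G(u_{\ell+1})^{-1}\,dt.$$
The right-hand side has size $h$. Level $k$ of the left-hand side differs from $h\delta_k$ by at most $C\sum_{i<k}h|\delta_i|h^{\beta(k-i)}$. By induction on $k$, we obtain $|\delta_k|\le C2^{\ell(1-\beta k)}$. Since $\beta r<1$, summing these geometric bounds over the scales below $\ell$ shows that $h(\Lambda(u_0)-\Lambda(u_\ell))$ has size $h$.

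Given $0\le s<t\le1$, choose $\ell$ so that $h/2<t-s\le h$. By~\eqref{gauge}, the function $R:=G(u_0)G(u_\ell)^{-1}$ satisfies $R'=Ra$ with
\begin{equation}\label{a}
a:=G(u_\ell)\big((u_0-u_\ell)'-\Lambda(u_0)+\Lambda(u_\ell)\big)G(u_\ell)^{-1},
\end{equation}
and we have shown that $ha$ has size $h$. The increment $R(s)^{-1}R(t)$ is a finite sum of iterated integrals of $a$ over $[s,t]$, so it has size $h$. The same is then true of
$$G(f_n)_{s,t}=G(u_\ell)(s)^{-1}\,R(s)^{-1}R(t)\,G(u_\ell)(t).$$
This is~\eqref{Holder}.

{\bf (b)} Under the symmetry assumption, $f_n$ is even, and so $\Lambda(f_n)=0$ by Lemma~\ref{basic lemma}. In general, \eqref{gauge} shows that $R_n:=S(f_n)G(f_n)^{-1}$ solves
$$R_n'=R_n\,G(f_n)\Lambda(f_n)G(f_n)^{-1},\qquad R_n(0)=1.$$
If $\Lambda(f_n)$ converges, then $R_n$ and hence $S(f_n)$ converge uniformly. In addition, $h\Lambda(f_n)$ then has size $h$. So the proof of~\eqref{Holder} applies to $S(f_n)$, with the term $\Lambda(u_0)$ omitted from~\eqref{a}, and $S(f_n)$ converges in $d_\beta$. Conversely, suppose that $R_n(1)=S(f_n)(1)$ converges. Its level $k$ is the sum of $\Lambda(f_n)_k$ and a continuous function of $G(f_n)$ and the lower levels of $\Lambda(f_n)$. By induction on $k$, the sequence $\Lambda(f_n)$ converges.

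{\bf (c)} Fix $n$ and put $a_{s,t}:=f_n(t)-f_n(s)-(t-s)\Lambda(f_n)$. By~\eqref{G} and~\eqref{ODE},
$$G(f_n)_{s,t}=1+a_{s,t}+O(|t-s|^2),\qquad y_n(t)-y_n(s)=V_{a_{s,t}}\id(y_n(s))+O(|t-s|^2).$$
So $y_n$ satisfies~\eqref{RDE} with $\mathbf x=G(f_n)$ and $W=0$. The assertion follows from (a) and the universal limit theorem.
\end{proof}

\section{Examples and pathwise It\^o calculus}\label{example section}

Our first example, which is essentially the one in~\cite{IP}, shows that the drift cannot be omitted in general.

\begin{example}
Let $d=2$, $b_1=b_2=b$, and $\alpha_1=\alpha_2=b^{-H}$ with $H\le1/2$. Take $\phi_1(t)=\cos(2\pi t)-1$ and $\phi_2(t)=\sin(2\pi t)$. For the partial sums (A1), the recursion~\eqref{recursion} gives
$$\Lambda(f_n)_2=\int_0^1f_n\otimes df_n=\pi\sum_{m=0}^{n-1}b^{(1-2H)m}\,(e_1\otimes e_2-e_2\otimes e_1).$$
Thus the signatures diverge, and~\eqref{ODE} contains a divergent multiple of the bracket $[V_1,V_2]$. By Theorem~\ref{thm}, the solutions of~\eqref{ODE} converge for every $H>0$.
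\end{example}

The second example shows that Theorem~\ref{thm} is not a consequence of lacunarity alone, and that Lipschitz continuity cannot be relaxed to H\"older continuity with any fixed exponent $\kappa<1$.

\begin{example}
Let $0<H\le\kappa$ and $H+\kappa\le1$, and consider the even functions
$$g^1(t):=\sum_{m=0}^\infty2^{-Hm}\big(\cos(2\pi2^mt)-1\big),\qquad g^2(t):=\sum_{m=2}^\infty2^{-\kappa m}\big(\cos(2\pi(2^m+1)t)-1\big).$$
Let $g_n$ be defined as in (A2), with an even $\rho$ whose Fourier transform $\widehat\rho$ on $\R$ is nonnegative. By orthogonality and Fatou's lemma,
$$\int_0^1\sin(2\pi t)\,g^1_n(t)\,dg^2_n(t)=-\frac\pi2\sum_{m=2}^\infty\frac{2^m+1}{2^{(H+\kappa)m}}\;\widehat\rho\Big(\frac{2^m}n\Big)\widehat\rho\Big(\frac{2^m+1}n\Big)\longrightarrow-\infty.$$
Integration by parts shows that $t\mapsto\int_0^tg_n^1\,dg_n^2$ does not converge uniformly, whatever linear functions are subtracted. For $\kappa=H$, the pair $(g^1,g^2)$ is a lacunary series that differs from those of Theorem~\ref{thm} essentially by the shift of the frequencies from $2^m$ to $2^m+1$. For general $\kappa$, the function $g^2$ is of the form~\eqref{class} with $b=2$, $\alpha=2^{-H}$, and the $\kappa$-H\"older base function $\phi(t)=g^2(t)-\alpha g^2(2t)$.
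\end{example}

Now we turn to It\^o calculus. From here on, $q:=1/H$ is an integer, so that $r=q\ge2$. We fix $c\in\{2,3,\dots\}$ and write $\Delta_{n,k}f:=f((k+1)c^{-n})-f(kc^{-n})$. The \emph{signed $q^{\text{th}}$ variation} of $f$ is the tensor-valued function
\begin{equation}\label{signed}
[f](t):=\lim_n\sum_{0\le k<tc^n}(\Delta_{n,k}f)^{\otimes q},\qquad t\in[0,1].
\end{equation}
Since $|\Delta_{n,k}f|^q\le Cc^{-n}$, this limit always exists along a subsequence, and it is Lipschitz continuous. The argument of Schied and Zhang~\cite{SZ} identifies it if the roughest components have base $c$. Let $U_1,U_2,\dots$ be independent and uniformly distributed on $\{0,\dots,c-1\}$. Put
$$R_m:=\sum_{j=1}^mU_jc^{j-1},\qquad\lambda^i_{m,k}:=c^m\big(\phi_i((k+1)c^{-m})-\phi_i(kc^{-m})\big).$$
Define a random vector $Z$ by $Z^i:=\sum_{m\ge1}c^{(H-1)m}\lambda^i_{m,R_m}$ if $H_i=H$, and by $Z^i:=0$ otherwise.

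\begin{proposition}\label{Z prop}
If $b_i=c$ and $\alpha_i>0$ whenever $H_i=H$, then the limit~\eqref{signed} exists along the full sequence and equals $t\,\mathbb E[Z^{\otimes q}]$.
\end{proposition}

\begin{proof}
If $H_i>H$, then $c^{nH}\Delta_{n,k}f^i\to0$ uniformly in $k$. If $H_i=H$, then $c^{nH}\Delta_{n,k}f^i=\sum_{m=1}^nc^{(H-1)m}\lambda^i_{m,k}$, because $\phi_i$ vanishes on $\Z$. The numbers $\lambda^i_{m,k}$ are bounded, so cutting this sum off at a large index $L$ causes a uniformly small error. The shortened sum has period $c^L$ in $k$. Since $R_L$ is uniformly distributed on $\{0,\dots,c^L-1\}$ and $R_L\equiv R_m$ modulo $c^m$ for $m\le L$, the claim follows by letting first $n$ and then $L$ tend to infinity.
\end{proof}

The It\^o integral in~\cite{CP} is a limit of Riemann sums that are compensated up to order $q-1$. The corresponding scheme for a differential equation is
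\begin{equation}\label{scheme}
y_{n,k+1}:=y_{n,k}+\sum_{j=1}^{q-1}\frac1{j!}\big(V_{\Delta_{n,k}f}\big)^j\id(y_{n,k}),\qquad y_{n,0}:=y_0.
\end{equation}
It uses only the increments of $f$, and for $q=2$ it is the Euler scheme.

\begin{theorem}\label{ito thm}
Suppose that $\phi_1,\dots,\phi_d$ are even, and let $n$ run through a sequence along which~\eqref{signed} exists. Then $\max_{0\le k\le c^n}|y_{n,k}-y(kc^{-n})|\to0$, where $y$ is the solution of
\begin{equation}\label{ito eq}
dy=V(y)\,d\mathbf f-\frac1{q!}\sum_{i_1,\dots,i_q}V_{i_1}\cdots V_{i_q}\id(y)\,d[f]^{i_1,\dots,i_q},\qquad y(0)=y_0.
\end{equation}
In the situation of Proposition~\ref{Z prop}, the correction term equals $-\frac1{q!}\mathbb E[(V_Z)^q\id(y)]\,dt$.
\end{theorem}

\begin{proof}
Put $M:=c^n$ and $t_k:=k/M$, and let $f_n$ be as in (A3). On $[t_k,t_{k+1}]$, let $z_k$ solve $z_k'=V_{f_n'}(z_k)$ with $z_k(t_k)=y_{n,k}$. Since $|\Delta_{n,k}f|\le CM^{-H}$, Taylor's formula gives
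$$\delta_k:=y_{n,k+1}-z_k(t_{k+1})=-\frac1{q!}\big(V_{\Delta_{n,k}f}\big)^q\id(y_{n,k})+O(M^{-1-H}).$$
In particular, $\delta_k=O(1/M)$. The path given on $[t_k,t_{k+1}]$ by $y_n(t):=z_k(t)+M(t-t_k)\delta_k$ is continuous and satisfies $y_n(t_k)=y_{n,k}$. It solves $dy_n=V(y_n)\,df_n+dh_n$, where $h_n(0)=0$ and, on $(t_k,t_{k+1})$,
$$h_n'=M\delta_k+V_{f_n'}(z_k)-V_{f_n'}(y_n)=-\frac M{q!}\big(V_{\Delta_{n,k}f}\big)^q\id(y_{n,k})+O(M^{-H}).$$
So the $h_n$ have bounded Lipschitz constants, and every subsequence has a further subsequence along which $h_n$ converges uniformly to some $h$. Along this subsequence, Theorem~\ref{thm} (b) and the universal limit theorem show that $y_n$ converges uniformly to the solution $y$ of $dy=V(y)\,d\mathbf f+dh$.

The tensor-valued measures with mass $(\Delta_{n,k}f)^{\otimes q}$ at $t_k$ have bounded total variation and converge weakly to $d[f]$. Hence $h(t)=\int_0^tW(y)\,d[f]$, where $W$ is the family of vector fields $-\frac1{q!}V_{i_1}\cdots V_{i_q}\id$. As $y$ is $\beta$-H\"older continuous, we get $h(t)-h(s)=W(y(s))([f](t)-[f](s))+O(|t-s|^{1+\beta})$. By~\eqref{RDE}, the path $y$ solves~\eqref{ito eq}. This solution is unique, and so the whole sequence converges.
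\end{proof}

\begin{example}
Let $g=(g_1,\dots,g_d)$ be a smooth one-form on $\R^d$. Since $f$ is bounded, we may assume that $g$ has compact support. Applying Theorem~\ref{ito thm} to the vector fields $V_i(x,z)=(e_i,g_i(x))$ on $\R^d\times\R$ gives
$$\lim_n\sum_{0\le k<tc^n}\ \sum_{j=1}^{q-1}\frac1{j!}D^{j-1}g\big(f(kc^{-n})\big)(\Delta_{n,k}f)^{\otimes j}=\int_0^tg(f)\,d\mathbf f-\frac1{q!}\int_0^tD^{q-1}g(f)\,d[f].$$
If $g$ is the gradient of a function $\Psi$, the first integral equals $\Psi(f(t))-\Psi(0)$, and we recover the change of variable formula of~\cite{CP}. For a non-gradient case, let $f^1$ be built from the tent map with $b_1=c=2$ and $H_1=1/10$, and let $f^2$ be the Weierstra\ss\ cosine series with $b_2=3$ and $H_2=1/2$. Take $g(x)=e^{x_1}dx_2$. Here $q=10$, and the correction term vanishes because the second component of $Z$ is zero. So the compensated dyadic sums converge to $\int_0^te^{f^1}d\mathbf f^2$. By Theorem~\ref{thm}, this integral is also the limit of the classical integrals $\int_0^te^{f^1_n}\,df^2_n$ for the partial sums and for the interpolations in every base.
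\end{example}

\end{document}
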